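\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath}
\def\hP{{\hat P}}
\def\hQ{{\hat Q}}
\def\hR{{\hat R}}
\def\hH{{\hat H}}
\def\hsigma{{\hat\sigma}}
\def\br{\vec r}
\def\bR{\vec R}
\def\be{\vec e}
\def\bc{\vec c}
\def\bd{\vec d}
\def\bb{\vec b}
\def\bmm{\vec m}
\def\bff{\vec f}
\def\cV{{\cal V}}
\def\cK{{\cal K}}
\def\cD{{\cal D}}
\def\Tr{\mathop{\rm Tr}}

\begin{document}

\title{Stress in frustrated granular piles: Effective contacts and a disorder threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A macroscopic constitutive relation is derived, with no mean field approximation, for marginally rigid planar piles of rough grains assembled from independent random clusters. Contact positions and topology may both be random, and staggered order is not required. The relation has the form found by Ball and Blumenfeld for a periodic lattice, with the contacts moved to explicit effective positions.

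A single number $\kappa$ decides whether the stress is self-averaging. For $\kappa<1$ the coarse-grained stress converges in mean square to the continuum solution. For $\kappa\ge1$, under non-degenerate disorder, the fluctuations grow without bound with depth. Weak disorder about an explicit open family of lattices always lies on the convergent side.

For arches of random height, and for a frustrated version of that pile, the relation and the threshold are found in closed form. The stress is governed by the harmonic mean of the heights, whereas staggered averaging gives the arithmetic mean.
\end{abstract}

\maketitle

A heap of hard grains can have just enough contacts to stand. For perfectly rough grains in two dimensions this happens at mean coordination number $\bar z=3$, and the forces then follow from the geometry and the load alone. The continuum balance laws, $\nabla\cdot\hsigma=0$ and $\hsigma=\hsigma^T$, fall one equation short, and the missing equation ought to be obtainable from the grains \cite{EG}. This Letter obtains it exactly for a class of disordered, frustrated piles and determines when it is obeyed.

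Ball and Blumenfeld \cite{BB} derived a relation of the form proposed in \cite{WCCB},
\begin{equation}
\Tr(\hQ\cdot\hsigma)=0,\qquad \hQ=\hR\cdot\hP\cdot\hR^T,
\label{law}
\end{equation}
where $\hR$ is the rotation by $\pi/2$ and $\hP$ describes the geometry around a grain. Their $\hP$ averages to zero. A macroscopic law emerged only under staggered order, where the grains can be labelled $+$ and $-$ alternately and $\hP$ is averaged over one sign. Frustrated piles, in which some voids have an odd number of sides, were left open.

Later treatments rest on approximations. Blumenfeld \cite{Bl} merges grains to remove the odd loops and then takes the staggered average, assuming that stress and geometry decouple. DeGiuli and Schoof \cite{DS} also neglect correlations and arrive at an elliptic equation. Claudin {\it et al.}\ \cite{CBCW} add noise to a postulated wave equation, and vector lattice models \cite{vec} draw the forces from a stochastic rule. Exact relations are known for periodic frameworks, where they follow from floppy modes \cite{TW}. For disordered ones, Moukarzel's simulations \cite{Mou} suggest that uncorrelated geometric disorder always makes the forces in a directed marginal network grow exponentially with depth. We know of no earlier proof that a pile with random geometry and topology obeys (\ref{law}).

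Our approach is to assign each contact to the cluster of grains that stands on it. A rigid grain responds only to the force and moment it receives, so the way a cluster passes on its load does not depend on where the clusters above touch it. Independent clusters therefore act as independent linear maps, even when every contact in the pile is displaced.

We use the void potentials of \cite{Sat,DS}. The moment of a contact force about a variable point $\br$ is an affine function of $\br$ that vanishes at the contact. A grain is in balance when these functions sum to zero around it. In a planar pile this holds for all grains exactly when each such function is a difference $\phi_l-\phi_{l'}$ of affine functions attached to the two adjoining voids. Equilibrium thus reduces to
\begin{equation}
\phi_l(\bc\,)=\phi_{l'}(\bc\,)
\label{cont}
\end{equation}
at each contact $\bc$ between voids $l$ and $l'$. The vector $\bff_l=\hR\cdot\nabla\phi_l$ is the loop force of \cite{BB}, and $\bff_l-\bff_{l'}$ is the total force through any cut joining the two voids. In the continuum $\hsigma=\hR\cdot\nabla\nabla\psi\cdot\hR^T$, with $\psi$ the Airy function, and (\ref{law}) reads $\Tr(\hP\cdot\nabla\nabla\psi)=0$.

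The piles are built as follows. Let $\br=(x,y)$, with $y$ the depth. Put a cell at each site $\bR_l=(j,n)$ with $j+n$ even, and write
\[
\be_0=(0,-2),\qquad \be_1=(-1,-1),\qquad \be_2=(1,-1).
\]
Cell $l$ holds a cluster of grains lying below void $l+e_0$, between voids $l+e_1$ and $l+e_2$, and above a void which we label $l$. The cluster has two feet, each resting on the next grain down on its side. It is statically determinate on these feet: conditions (\ref{cont}) at the feet and the internal contacts fix $\phi_l$, and the potentials of any internal voids, from the three potentials above. This gives $\bar z=3$. A cell may also be empty, in which case void $l$ is a continuation of void $l+e_0$. In every case
\begin{equation}
\phi_l=\sum_{\nu=0}^2T^l_\nu\,\phi_{l+e_\nu},\qquad \sum_\nu T^l_\nu=I,
\label{rec}
\end{equation}
where the second identity holds because equal potentials satisfy (\ref{cont}). The pile is loaded by prescribing $\phi_l$ on rows $-1$ and $0$, and a rigid floor supplies the reactions.

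In cell $l$ we measure positions from $\bR_l$ and treat an affine function as the three-vector formed by its value at $\bR_l$ and its gradient. We assume that the matrices $(T^l_0,T^l_1,T^l_2)$ of different cells are independent and identically distributed, with finite second moments. Both $\langle\cdot\rangle$ and an overbar on $T$ or $Z$ denote the disorder average.

The simplest cluster is an arch: two grains touching at a crown $\bc_0$, with feet $\bc_1$ and $\bc_2$. For an arch $T_\nu\phi=\phi(\bc_\nu)\lambda_\nu$, where the $\lambda_\nu(\br)$ are the barycentric coordinates of the triangle $\bc_0\bc_1\bc_2$. Identical arches make up the two-grain lattice of \cite{BB}.

We first find the constitutive tensor. Since $T^l$ is independent of the rows above it, $\langle\phi_l\rangle$ obeys (\ref{rec}) with $\bar T_\nu$ in place of $T^l_\nu$. Applying $\bar T_\nu$ to the constant function gives three affine functions $w_\nu=\bar T_\nu1$ with sum $1$. We assume that they are linearly independent, as they are for an ordered lattice of arches. There is then a unique point $\bmm$ at which
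\begin{equation}
w_\nu(\bmm)=\epsilon_\nu,\qquad(\epsilon_0,\epsilon_1,\epsilon_2)=(-1,1,1).
\label{m}
\end{equation}
Let $\bar T_\nu$ act on each coordinate of $\br$, and define the {\it effective contacts} and their tensor by
\begin{equation}
\bc_\nu^{\,*}=\epsilon_\nu(\bar T_\nu\br\,)(\bmm),\qquad
\hP=\frac12\sum_\nu\epsilon_\nu\left[\bc_\nu^{\,*}\bc_\nu^{\,*}-(\bc_\nu^{\,*}-\be_\nu)(\bc_\nu^{\,*}-\be_\nu)\right].
\label{P}
\end{equation}
For random arches $\bc_\nu^{\,*}=\epsilon_\nu\langle\lambda_\nu(\bmm)\bc_\nu\rangle$. For identical arches $\bc_\nu^{\,*}=\bc_\nu$, and $\hP$ is the staggered tensor $\hP_\pm$ of \cite{BB}.

To see why (\ref{P}) is the relevant tensor, take a quadratic $\psi$ with Hessian $\hH$. Try its tangent planes, tilted by a common vector $\bb$:
\begin{equation}
\alpha_l(\br)=\psi(\bR_l)+[\nabla\psi(\bR_l)+\bb\,]\cdot(\br-\bR_l).
\label{trial}
\end{equation}
In the coordinates of cell $l$ we have $\alpha_{l+e}-\alpha_l=\be\cdot\hH\cdot(\br-\be/2)-\bb\cdot\be$. The averaged recursion is therefore satisfied if and only if
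\begin{equation}
\sum_\nu\bar T_\nu\left[\be_\nu\cdot\hH\cdot(\br-\be_\nu/2)\right]=\sum_\nu(\bb\cdot\be_\nu)\,w_\nu .
\label{solv}
\end{equation}
The $w_\nu$ are independent and $\sum_\nu\epsilon_\nu\be_\nu=0$. Hence, as $\bb$ varies, the right side runs once over all affine functions that vanish at $\bmm$. At $\bmm$ the left side equals $\Tr(\hP\cdot\hH)$. So (\ref{solv}) can be solved exactly when $\Tr(\hP\cdot\hH)=0$, and the solution $\bb(\hH)$ is linear in $\hH$.

A law for the disorder average says little about an individual pile until the fluctuations are controlled. We use the second moment method familiar from the $q$-model and from linear particle systems \cite{q,CBCW}. The loads arriving at the two sides of cell $l$ form the six-vector
\[
Z_l=(Z^1_l,Z^2_l)=(\phi_{l+e_1}-\phi_{l+e_0},\ \phi_{l+e_2}-\phi_{l+e_0}).
\]
With $T=(T_1,T_2)$, eq.~(\ref{rec}) becomes $\phi_l-\phi_{l+e_0}=T^lZ_l$, and so
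\begin{equation}
Z^1_{l-e_1}=T^lZ_l-Z^2_l,\qquad Z^2_{l-e_2}=T^lZ_l-Z^1_l .
\label{Z}
\end{equation}
Write $T^lZ_l=\bar TZ_l+\eta_l$. The sources $\eta_l=(T^l-\bar T)Z_l$ are centred and mutually uncorrelated. Indeed $T^l$ is independent of $Z_l$ and of every other $\eta$ in its own row or above.

Let the $6\times3$ matrix $G(l)$ give the load at $l$ produced in the averaged pile by a source at the origin. It vanishes unless $n\ge1$ and $|j|\le n$. Then $Z_l=\bar Z_l+\sum_{l'}G(l-l')\eta_{l'}$, and the covariance $X_l=\langle\eta_l\eta_l^T\rangle$ obeys the closed equation
\begin{equation}
X_l=\cV(\bar Z_l\bar Z_l^T)+\sum_{l'}\cV\!\left(G(l-l')X_{l'}G(l-l')^T\right),
\qquad \cV(Y)=\langle(T-\bar T)Y(T-\bar T)^T\rangle .
\label{ren}
\end{equation}
We define
\begin{equation}
\cK(X)=\sum_l\cV\!\left(G(l)XG(l)^T\right),\qquad \kappa=\text{spectral radius of }\cK,
\label{kappa}
\end{equation}
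and put $\kappa=\infty$ if $\sum_l\|G(l)\|^2$ diverges. The map $\cK$ acts on symmetric $3\times3$ matrices and preserves positivity.

The main result has two parts. Throughout, $K$ denotes a constant independent of the system size and of position.

\medskip\noindent
(a) {\it Suppose that $\kappa<1$. Let $\psi$ solve $\Tr(\hP\cdot\nabla\nabla\psi)=0$ in the plane, with $\hP$ given by (\ref{P}) and with bounded continuous second and third derivatives. Put $\psi_L(\br)=L^2\psi(\br/L)$. Load a pile of $L$ rows with any non-random potentials that lie within a fixed distance of the tangent planes of $\psi_L$ on rows $-1$ and $0$. Then $\langle\|Z_l\|^2\rangle\le K$ throughout the pile. For any two voids that are $\ell\le L$ lattice steps apart,
\begin{equation}
\frac1\ell\left\langle\left|\bff_l-\bff_{l'}-\hR\cdot[\nabla\psi_L(\bR_l)-\nabla\psi_L(\bR_{l'})]\right|^2\right\rangle^{1/2}\le K\Delta(\ell),
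\label{main}
\end{equation}
where $\Delta(\ell)$, given in (\ref{Delta}), tends to zero as $\ell\to\infty$.}

\medskip\noindent
(b) {\it Apply a uniform load (\ref{trial}) that solves (\ref{solv}), and suppose that $X^0=\cV(\bar Z\bar Z^T)$ is positive definite. If $\kappa\ge1$ then $\langle\|Z_l\|^2\rangle$ is unbounded with depth, and if $1<\kappa<\infty$ it grows exponentially. When $\kappa<\infty$ it is enough that $X^0$ be positive definite on the subspace in which $T-\bar T$ takes its values.}

\medskip
Inequality (\ref{main}) says that the force per unit length across every long cut is that of the continuum stress. If $\det\hP<0$ and $P_{yy}\ne0$, as in all the examples below, $\psi$ solves a wave equation. Every smooth surface traction with bounded derivatives, and itself bounded, then determines such a $\psi$, so (a) gives the complete macroscopic statics.

The proof of (a) needs a bound on single rows of $G$. Put
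\begin{equation}
\|G_n\|^2=\sum_j\|G(j,n)\|^2,\qquad t_n^2=\sum_{r\ge n/2}\|G_r\|^2,\qquad
\Delta(\ell)=\ell^{-1/2}\sum_{r=1}^\ell r^{-1/2}\,t_r .
\label{Delta}
\end{equation}
Since $\kappa<\infty$, $t_n$ decreases to zero, and so $\Delta\to0$. By (\ref{Z}), the Fourier transform of row $n$ of $G$ is $M(k)^{n-1}B(k)$, with $M$ a $6\times6$ matrix and $|k|\le\pi/2$. For almost every $k$, each entry is thus a square-summable sequence obeying a linear recurrence of order six.

The shifts of such a sequence span a space $V$ of dimension at most six. Let $p_i$ be the largest value of $|x_i|^2$ over unit vectors $x\in V$. Expanding in an orthonormal basis shows that $\sum_ip_i=\dim V$. Dropping the first term of a sequence maps $V$ into itself and does not increase the norm, so $p_{i+1}\le p_i$. Hence $p_i\le6/i$; similar bounds are known for exponential sums \cite{EMM}. We apply this to the sequence starting at row $\lceil n/2\rceil$ and integrate over $k$. Since row $n$ of $G$ has at most $n+1$ sites, the result is
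\begin{equation}
\|G_n\|\le\sqrt{12/n}\;t_n,\qquad \sum_j\|G(j,n)\|\le5t_n .
\label{row}
\end{equation}

Consider next the mean loads. Lower cells do not affect higher ones, so we may continue the pile to row $3L$. Form $\alpha_l$ from $\psi_L$ as in (\ref{trial}), with $\bb=\bb(\nabla\nabla\psi_L(\bR_l))$. The third derivatives of $\psi_L$ are $O(1/L)$, so $\alpha$ satisfies the averaged recursion up to a source $O(1/L)$ per cell. The difference $\langle\phi\rangle-\alpha$ is generated by these sources and by bounded sources on rows $-1$ and $0$. In row $n$, eq.~(\ref{row}) then gives
\begin{equation}
\|\bar Z_l-Z_l[\alpha]\|\le K\Big(t_n+\frac1L\sum_{r\le3L}t_r\Big),
\label{mean}
\end{equation}
where $Z[\alpha]$ denotes the loads computed from $\alpha$. In particular $\bar Z_l$ is bounded, and $\cV(\bar Z_l\bar Z_l^T)\le KI$. As $\kappa<1$, the series $X^*=K\sum_{i\ge0}\cK^i(I)$ converges, and induction on the row in (\ref{ren}) gives $X_l\le X^*$. This bounds $\langle\|Z_l\|^2\rangle$.

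Now join $l$ to $l'$ by at most two straight legs along $\pm\be_1$ and $\pm\be_2$, taking any descending leg first. The change of $\nabla\phi$ along a leg is a sum of components of $Z$ at no more than $\ell$ sites, all in different rows. The corresponding change of $\nabla\alpha$ equals that of $\nabla\psi_L$ up to a bounded term. By (\ref{mean}) and the monotonicity of $t_r$, the error in the mean is at most $K\sum_{r\le\ell}t_r\le K\ell\Delta(\ell)$.

The sources are uncorrelated and have bounded covariance. So the root mean square fluctuation along a leg is at most $K$ times the $\ell^2$ norm of a sum of at most $\ell$ translates of $G$. The translates of a fixed row $G_r$ lie in different rows and are orthogonal. Using this for $r\le\ell$ and the triangle inequality for the rest, the norm is at most
\[
\sqrt\ell\sum_{r\le\ell}\|G_r\|+\ell\,t_\ell\le K\ell\Delta(\ell).
\]
This proves (a).

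For (b), $\bar Z$ is the same in every cell, and $X_l$ depends only on the row. Let $\cK_r$ be the contribution of row $r$ to (\ref{kappa}). Then
\[
X_n=X^0+\sum_{r<n}\cK_r(X_{n-r}),
\]
which increases with $n$. Note that $\Tr X_n\le K\langle\|Z_l\|^2\rangle$. If $\kappa=\infty$, then $\langle\|Z_l\|^2\rangle\ge K^{-1}\sum_{r<n}\|G_r\|^2$ diverges. If $\kappa<\infty$ we may restrict all matrices to the subspace named in (b), which leaves $\kappa$ unchanged. Should $X_n$ stay bounded, its limit satisfies $X=X^0+\cK(X)$. Then $\cK(X)\le(1-\delta)X$ for some $\delta>0$, with $X$ positive definite, and this forces $\kappa<1$.

If $1<\kappa<\infty$, the map $\sum_{r\le N}e^{-\mu r}\cK_r$ has spectral radius above one for some finite $N$ and some $\mu>0$. By the Perron--Frobenius theorem for cones, this radius is an eigenvalue with an eigenvector $Y\ge0$. For small $\delta>0$ we have $X_n\ge\delta e^{\mu n}Y$ on rows $n\le N$, and induction extends this to all rows. This proves (b).

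We now show that $\kappa<1$ holds for a wide range of disordered piles, starting from an ordered lattice of arches. Put
\[
F_1=\zeta e^{-ik},\qquad F_2=\zeta e^{ik},\qquad F_0=\zeta^2,\qquad C_\nu=\frac{1+F_\nu}{1-F_\nu},\qquad \bd_\nu=\bc_\nu-\be_\nu/2 .
\]
In a Bloch state the potential of void $l+e_\nu$, in its own coordinates, is $F_\nu$ times that of void $l$. The mismatch in (\ref{cont}) at $\bc_\nu$ is then
\[
\phi(\bc_\nu)-F_\nu\phi(\bc_\nu-\be_\nu)=(1-F_\nu)\,\phi(\bd_\nu+C_\nu\be_\nu/2).
\]
The determinant $\cD(k,\zeta)$ of the recursion (\ref{rec}) is therefore proportional to $\prod_\nu(1-F_\nu)$ times the area of the triangle with vertices $\bd_\nu+C_\nu\be_\nu/2$. The terms of this area that are quadratic in the $C_\nu$ reduce to a constant, because $C_0(C_1+C_2)=1+C_1C_2$. With indices taken modulo three we obtain
\begin{gather}
\cD=\frac{W}{W|_{\zeta=0}}\prod_\nu(1-F_\nu),\qquad W=\gamma+\sum_\nu A_\nu C_\nu,
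\label{D}\\
A_\nu=(\bd_{\nu+1}-\bd_{\nu-1})\times\be_\nu,\qquad \gamma=1-2\sum_\nu\bd_\nu\times\bd_{\nu+1}.
\nonumber
\end{gather}
For $k\ne0$ the passage from two rows of potentials to one row of loads is invertible. Hence $\cD=\det(I-\zeta M)$, and by continuity this also holds at $k=0$.

Call the arch {\it damped} if $A_0$, $A_1$, $A_2$ and $\gamma$ are all positive. (Related lattices appear as polarised kagome lattices in \cite{KL}.) Eq.~(\ref{P}) gives $P_{xx}=A_0/2>0$ and $P_{yy}=-A_0/2-A_1-A_2<0$, so the law is hyperbolic. The following stability property holds.

\medskip\noindent
{\it Let $T^\circ$ belong to a damped arch. If $\langle\|T-T^\circ\|^2\rangle$ is small enough then $\kappa<1$, the law is hyperbolic, and $\Delta(\ell)=O(\ell^{-1/4})$.}

\medskip
This covers small independent displacements of all the contacts, together with a small fraction of empty cells or of other determinate clusters.

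To prove it, first take $\bar T=T^\circ$. For $|\zeta|\le1$ we have ${\rm Re}\,C_\nu\ge0$, so $W\ne0$ wherever the $C_\nu$ are finite. Where just one $F_\nu$ equals $1$, the pole of $W$ cancels the zero of the product in (\ref{D}). The only remaining point is $k=0$, $\zeta=1$, where $\cD$ has a double zero in $\zeta$. Thus $M(0)$ has the double eigenvalue $1$, and all other eigenvalues of all the $M(k)$ lie strictly inside the unit circle. Near the exceptional point set $\zeta=e^{-ikv}$. The equation $W=0$ becomes
\[
\Phi(v)+\tfrac12ik\gamma+O(k^2)=0,\qquad \Phi(v)=\frac{A_1}{v+1}+\frac{A_2}{v-1}+\frac{A_0}{2v}.
\]
The function $\Phi$ has simple zeros $v_-\in(-1,0)$ and $v_+\in(0,1)$, at which $\Phi'<0$. The two slow eigenvalues are therefore
\begin{equation}
\exp\left[ikv_\pm-D_\pm k^2+O(k^3)\right],\qquad D_\pm=\frac{\gamma}{2|\Phi'(v_\pm)|}>0 .
\label{slow}
\end{equation}

This structure survives a small change of $\bar T$ because force is conserved. Put $\Gamma Z=\nabla(Z^2-Z^1)$. Eq.~(\ref{Z}) shows that $\Gamma M(0)=\Gamma$ and $\Gamma B(0)=0$ for every $\bar T$. The two eigenvalues near $1$ therefore stay exactly at $1$ when $k=0$, with the rows of $\Gamma$ as left eigenvectors. The restriction of $M(k)$ to their invariant subspace has the form $I+ikJ(k)$, with $J$ analytic in $k$ and $\bar T$, and $J(0)$ real. The eigenvalues $v_\pm$ of $J(0)$ remain real and distinct, so $J(k)$ is uniformly diagonalisable for small $k$ and (\ref{slow}) persists with $D_\pm>0$. Since $\Gamma B(0)=0$, the component of $B(k)$ in this subspace is $O(k)$. Hence, for some $\delta>0$ and uniformly in $\bar T$ near $T^\circ$,
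\[
\|M(k)^nB(k)\|\le K\left(|k|e^{-\delta nk^2}+e^{-\delta n}\right).
\]
Integrating the square over $k$ gives $\|G_n\|^2\le Kn^{-3/2}$. It follows that $t_n\le Kn^{-1/4}$ and $\kappa\le K\langle\|T-\bar T\|^2\rangle$. Independence of the $w_\nu$ and the signs of $P_{xx}$ and $P_{yy}$ persist by continuity, which completes the proof.

Explicit laws follow for symmetric arches, with feet $(\mp s,0)$ and crown $(0,-h)$. Writing $a=2s-1$ we have
\[
A_0=2a,\qquad A_1=A_2=h-s,\qquad \gamma=1+a(2h-1),
\]
so the arch is damped when $\frac12<s<h$. If $s$ and $h$ are below $1$, each grain can be taken as the triangle spanned by its three contacts. These triangles do not overlap, even when the heights vary and cells are left empty. Each lies between two adjacent columns, and between the depths of its upper contact and its foot. With $u=1/h$ and $\beta(Z)=\frac12[Z^1(\bc_1)+Z^2(\bc_2)]$, the map of the arch is
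\begin{equation}
TZ=\beta(Z)\,(1+uy)+\left[Z^2(\bc_2)-Z^1(\bc_1)\right]\frac{x}{2s}.
\label{sym}
\end{equation}

Let each cell be empty with probability $1-\rho$ and otherwise hold an arch of random height, with harmonic mean $h_{\rm H}=1/\langle u\rangle$. A void has four sides plus one for each arch on its flanks, so for $0<\rho<1$ odd loops occur at positive density. The map (\ref{sym}) is linear in $u$, so $\bar T$ is $\rho$ times the map of an arch of height $h_{\rm H}$. Eq.~(\ref{m}) then gives $\bmm=(0,h^*)$, with $h^*$ as below. The effective feet are the actual feet, and the identity $\sum_\nu\epsilon_\nu\bc_\nu^{\,*}=\bmm$ puts the effective crown at $(0,-h^*)$. Thus $\hP={\rm diag}(2s-1,\,1-2h^*)$, and
\begin{equation}
\sigma_{xx}=\frac{2s-1}{2h^*-1}\,\sigma_{yy},\qquad h^*=\frac{2-\rho}{\rho}\,h_{\rm H}.
\label{explicit}
\end{equation}
For $h_{\rm H}>s>\frac12$, this law is obeyed in the sense of (\ref{main}) whenever $1-\rho$ and ${\rm Var}(u)$ are small enough.

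At $\rho=1$ the pile has staggered order, and (\ref{explicit}) can be compared with the average $\langle\hP_+\rangle$ used in \cite{BB,Bl}. With the void centres at $\bR_l$ that average is linear in the contact positions. It gives (\ref{explicit}) with $\langle h\rangle$ in place of $h_{\rm H}$, and $\langle h\rangle>h_{\rm H}$ unless the height is constant. The decoupling of stress from geometry therefore fails even without frustration.

For $\rho=1$ the threshold can also be evaluated. Now $\bar T$ belongs to the damped arch of height $h_{\rm H}$, which we abbreviate to $h$ in this calculation. The source $\eta=(u-\langle u\rangle)\beta(Z)\,y$ is always a multiple of the function $y$, so
\[
\kappa={\rm Var}(u)\sum_lg(l)^2,\qquad g(l)=\beta(G(l)y).
\]
A change of $u$ is a rank-one change of the recursion. By the matrix determinant lemma, the generating function $\tilde g=\sum g(j,n)e^{-ikj}\zeta^n$ equals $-\partial_u\ln\cD$. Put $S=C_1+C_2$. We have $W|_{\zeta=0}=4sh$, and $W-h(S+2a)$ does not depend on $h$. Hence
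\[
\tilde g=h(hU-1),\qquad U=\frac{S+2a}{W}.
\]

Fix $k\ne0$. On the circle $|\zeta|=1$, $S$ is imaginary and ${\rm Re}\,W=\gamma$, so that
\[
|U|^2=\frac1\gamma\,{\rm Re}\left[\frac{4a^2-S^2}{W}+\frac{S}{h-s}\right].
\]
The last term has no real part. It is included to cancel the poles at $F_1=1$ and $F_2=1$. Both $U$ and the bracket are then analytic on the closed unit disc, and their averages over the circle are their values at $\zeta=0$. These are $1/h$ and $2(a-1)/h+2/(h-s)$ respectively, independent of $k$. Parseval's theorem gives
\[
\sum_lg(l)^2=h^2\left\{\frac{h^2}{\gamma}\left[\frac{2(a-1)}{h}+\frac{2}{h-s}\right]-1\right\},
\]
and after simplification
\begin{equation}
\kappa=\frac{{\rm Var}(u)}{\langle u\rangle^2}\;
\frac{2\left[(2s-1)h_{\rm H}+s(1-s)\right]}{(h_{\rm H}-s)\left[1+(2s-1)(2h_{\rm H}-1)\right]} .
\label{closed}
\end{equation}

Part (b) applies to any uniform load with $\sigma_{xx}\ne0$, since comparing (\ref{trial}) with (\ref{sym}) gives $\beta(\bar Z)=2h_{\rm H}H_{yy}\ne0$. Here the growing quantity is the horizontal thrust of the arches. Heights in $(0,1)$ allow any value of ${\rm Var}(u)$ at fixed $h_{\rm H}$, so both phases occur with non-overlapping grains. For example, $s=3/5$ and $h_{\rm H}=4/5$ give $\sigma_{xx}=\sigma_{yy}/3$, and the critical relative variance of $1/h$ is $7/25$. The averaged equations are identical on the two sides of the threshold and give no sign of it.

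The same solution describes piles with a large density of odd loops. Let some cells hold two stacked arches. The lower has feet $(\mp s,0)$ and crown $(0,-h)$. The upper has feet $(\mp\frac12,-\frac12)$ and crown $(0,-\frac12-h')$, with $h,h'\le\frac12$. Each doubled cell adds one side to each of its flanking voids and so frustrates the pile. Suppose that the surface load is applied at the positions of the feet of row $0$. Then in every cell $Z^1$ and $Z^2$ vanish at $(s-1,-1)$ and $(1-s,-1)$ respectively, and their values at the upper feet are half of those at the lower feet. Applying (\ref{cont}) at the two crowns yields (\ref{sym}) again, with
\[
u=\frac{h+h'-\frac12}{2hh'} .
\]
The loads are thus identical to those in a pile of single arches with these values of $u$. Eqs.~(\ref{explicit}), with $\rho=1$, and (\ref{closed}) hold for any proportion of doubled cells, provided that $0<\langle u\rangle<1/s$.

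In summary, a marginally rigid pile does not need staggered order to have a linear macroscopic law. For piles of independent clusters the law is (\ref{law}) with the tensor (\ref{P}), and its mean square validity is governed by $\kappa$. Weak disorder about a damped lattice gives a hyperbolic equation, in contrast to the mean field result of \cite{DS}. It also gives bounded fluctuations, so the exponential growth seen in \cite{Mou} is not universal among directed marginal networks.

These results concern piles whose forces can be computed from the top down, and they leave open general packings and three dimensions. As in \cite{BB}, no restriction has been placed on the sign or inclination of a contact force. Above the threshold we have proved growth of the second moment only, and typical forces may remain bounded somewhat beyond $\kappa=1$.

\end{document}
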